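\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\prop}{e^{it(-\Delta)^{\alpha/2}}}

\begin{document}

\title[Local smoothing for the fractional Schr\"odinger operator]{The local smoothing conjecture for the fractional Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local smoothing conjecture for $\prop$ on $\R^n$ with $\alpha>1$: for every $p>2+\frac2n$, integration in time gains $\alpha/p$ derivatives, the endpoint included. We deduce this from the restriction theorem for the paraboloid, recently obtained by OpenAI, and from $\ell^2$ decoupling. As a result we determine all pairs $(p,s)$, $1<p<\infty$, for which the local smoothing estimate holds. We also obtain endpoint maximal and mixed-norm estimates.
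\end{abstract}

\maketitle

\section{Introduction}

For $\alpha>1$ and a Schwartz function $f$ on $\R^n$, the Cauchy problem
\[
i\partial_tu+(-\Delta)^{\alpha/2}u=0,\qquad u(x,0)=f(x),
\]
has the solution
\[
\prop f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi+t|\xi|^\alpha)}\hat f(\xi)\,d\xi .
\]
At a fixed time the loss of derivatives in $L^p$ is known exactly. By Fefferman--Stein \cite{FS} and Miyachi \cite{Miy}, locally uniformly in $t$,
\begin{equation}\label{fixed}
\|\prop f\|_{L^p(\R^n)}\lesssim\|f\|_{L^p_{s_{\alpha,p}}(\R^n)},\qquad s_{\alpha,p}:=\alpha n\Big|\frac12-\frac1p\Big|,\quad 1<p<\infty .
\end{equation}
The local smoothing problem asks how much of this loss is recovered by integrating in time, that is, for which $s$ one has
\begin{equation}\label{LS}
\|\prop f\|_{L^p(\R^n\times[1,2])}\le C\|f\|_{L^p_s(\R^n)} .
\end{equation}
Write $p_c:=2+\frac2n$. We state the expected answer in the form given by Gao--Miao--Zheng \cite[Conjecture 1.1]{GMZ}.

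\begin{conjecture}\label{conj}
If $\alpha>1$, $p_c<p<\infty$ and $s\ge s_{\alpha,p}-\frac\alpha p$, then \eqref{LS} holds.
\end{conjecture}

Rogers and Seeger \cite{RS} proved this for $p>2+\frac4{n+1}$. Later work lowered $p$ at the price of the endpoint regularity. After Guo--Roos--Yung \cite{GRY}, Gao--Miao--Zheng \cite{GMZ} used the broad estimates of \cite{GHI} to reach $p>2\frac{3n+4}{3n}$ for even $n$ and $p>2\frac{3n+5}{3n+1}$ for odd $n$. Gan--Oh--Wu \cite{GOW} went further by polynomial partitioning. Most recently, Sun and Tan \cite{ST} adapted the method of Wang--Wu \cite{WW} and obtained $p\ge\frac{22}7$ for $n=2$ and $p\ge2+\frac{4(7n+36)}{11n^2+54n}$ for $n\ge3$.

The case $\alpha=2$ is special. By the pseudo-conformal transformation, Rogers \cite{Rog} and Lee--Rogers--Seeger \cite{LRS} reduced it, the endpoint included, to the restriction conjecture for the paraboloid. OpenAI has now obtained the latter in all dimensions, as a consequence of its proof of local smoothing for the wave equation. See \cite{Wa1} for an exposition, and \cite[Section 1.1]{Wa2} for the statement in the following form.

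\begin{theorem}[\cite{OA1}]\label{thm-res}
For $n\ge1$ and $p_c<p<\infty$,
\[
\Big\|\int_{|\xi|\le1}e^{i(x\cdot\xi+t|\xi|^2)}g(\xi)\,d\xi\Big\|_{L^p(\R^{n+1})}\lesssim\|g\|_{L^p}.
\]
\end{theorem}

The case $n=1$ is classical. The case $n=2$ is also proved in \cite{OA2}, for all positively curved surfaces, and is applied there to local smoothing with $\alpha=2$.

For $\alpha\ne2$ there is no pseudo-conformal symmetry. We show that Theorem \ref{thm-res} nevertheless implies the whole conjecture.

\begin{theorem}\label{thm-main}
Let $\alpha>1$, $n\ge1$ and $1<p<\infty$. Then \eqref{LS} holds if and only if
\[
\left\{\begin{aligned}
&s\ge s_{\alpha,p}, &&\text{for }1<p\le2,\\
&s>0, &&\text{for }2<p\le p_c,\\
&s\ge s_{\alpha,p}-\tfrac\alpha p, &&\text{for }p_c<p<\infty .
\end{aligned}\right.
\]
In particular, Conjecture \ref{conj} is true.
\end{theorem}

The endpoint estimate is the case $q=b=p$ of the next result, since $L^p_s\subset B^s_{p,p}$ for $p\ge2$.

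\begin{theorem}\label{thm-mixed}
Let $\alpha>1$, $2\le q\le p<\infty$ and $b\le\infty$, and suppose that
\[
\min\{p,b\}>r(q):=\max\Big\{p_c,\frac{n+2}nq'\Big\}.
\]
Then
\begin{equation}\label{mixed}
\|\prop f\|_{L^p_xL^b_t(\R^n\times[0,2])}\lesssim\|f\|_{B^s_{q,p}},\qquad
s=\alpha n\Big(\frac12-\frac1q\Big)+n\Big(\frac1q-\frac1p\Big)-\frac\alpha b,
\end{equation}
and this value of $s$ cannot be lowered.
\end{theorem}

\begin{remark}
Taking $q=p$ and $b=\infty$ gives the endpoint maximal estimate
\[
\Big\|\sup_{0\le t\le2}|\prop f|\Big\|_{L^p}\lesssim\|f\|_{L^p_{s_{\alpha,p}}},\qquad p_c<p<\infty,
\]
which was proved in \cite{RS} for $p>2+\frac4{n+1}$.

What is new in Theorem \ref{thm-main} is the sufficiency for $p>2$ when $n\ge2$ and $\alpha\ne2$. The necessary conditions come from standard examples. Theorem \ref{thm-res} is quoted from a recent preprint and is not reproved here. It is used only in Lemma \ref{lem-par}, and it is our only unpublished input.
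\end{remark}

The proof measures a function by the $\ell^p$ sum of its $L^2$ averages over cubes of side $\ell$. We first show that, for the Schr\"odinger equation and times up to $\ell^2$, local smoothing improves itself: this smaller norm of the datum suffices. Decoupling gives a small gain of local integrability, and the group law lets us repeat the gain.

We then compare a general phase with the paraboloid one scale at a time, an idea that goes back to Pramanik and Seeger \cite{PS}. Each frequency cap is moved to the point of the paraboloid that has the same group velocity. This modulation does not affect our norms, so one vector-valued estimate handles all caps together. Finally, we remove the $\e$-loss by Tao's method of sparse balls \cite{Tao} (compare \cite{GHI}) and sum the dyadic frequencies by real interpolation.

Section \ref{sec-pre} collects the tools. Section \ref{sec-crit} treats the exponent $p_c$, and Section \ref{sec-proof} proves the estimates in Theorems \ref{thm-main} and \ref{thm-mixed}. The necessary conditions are in the appendix.

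\medskip
\noindent{\bf Notations.} We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on $n$, $\alpha$, the exponents, and fixed phases and cutoffs. An estimate containing $\e$ is asserted for every $\e>0$, with a constant depending on $\e$. Averages are denoted by $\fint$.

We put $\mathcal Ff(\xi)=\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $m(D)f=\mathcal F^{-1}(m\hat f)$. Further,
\[
U_t:=e^{it|D|^2/2},\qquad w_\ell(x):=\ell^{-n}(1+|x|/\ell)^{-M},\qquad M:=100n .
\]
Let $f=\sum_{k\ge0}P_kf$ be the Littlewood--Paley decomposition, where $P_0f$ has frequencies $|\xi|\le2$ and $P_kf$ has frequencies $2^{k-1}\le|\xi|\le2^{k+1}$ for $k\geq1$. Then
\[
\|f\|_{L^p_s}:=\|(1-\Delta)^{s/2}f\|_p,\qquad \|f\|_{B^s_{q,p}}:=\Big(\sum_{k\ge0}2^{ksp}\|P_kf\|_q^p\Big)^{1/p}.
\]
In $L^p_xL^b_t$ the norm in $t$ is taken first. For $\CC^d$-valued functions, $|\cdot|$ is the Euclidean norm, and no constant depends on $d$.

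\section{Preliminaries}\label{sec-pre}

\begin{definition}[Elliptic propagators]
Let $\phi\in C_c^\infty(\R^n)$ be real, let $\Omega$ be the open set on which $\nabla^2\phi$ is positive definite, and let $\chi\in C_c^\infty(\Omega)$. We call
\[
Sf(x,t)=S_tf(x):=e^{it\phi(D)}\chi(D)f(x)=\cK_t*f(x)
\]
an elliptic propagator.
\end{definition}

The eigenvalues of the Hessian of $|\xi|^\alpha$ are $\alpha|\xi|^{\alpha-2}$ and $\alpha(\alpha-1)|\xi|^{\alpha-2}$. Hence $\prop\chi(D)$ is an elliptic propagator when $\alpha>1$ and $0\notin\supp\chi$.

Stationary and non-stationary phase \cite[Chapter VIII]{Ste} give, for every $L$,
\begin{equation}\label{kernel}
|\cK_t(x)|\lesssim(1+|x|+|t|)^{-n/2},\qquad |\cK_t(x)|\lesssim_L|x|^{-L}\quad\text{if }|x|\ge C_\phi(1+|t|).
\end{equation}

\begin{lemma}\label{lem-infty}
Let $a\in C_c^\infty(\R^n)$. For $\rho\ge1$ and $\xi_0\in\R^n$,
\[
\|a(\rho(D-\xi_0))S_tf\|_\infty\lesssim(1+|t|/\rho^2)^{n/2}\|f\|_\infty .
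\]
In particular, $\|S_tf\|_\infty\lesssim(1+|t|)^{n/2}\|f\|_\infty$.
\end{lemma}

\begin{proof}
Substitute $\xi=\xi_0+\zeta/\rho$ and discard the affine part of the phase. This does not change the $L^1$ norm of the kernel. The new multiplier $m$ is supported in $\supp a$, and $|\partial^\beta m|\lesssim A^{|\beta|}$ with $A=1+|t|/\rho^2$. By Cauchy--Schwarz and Plancherel,
\[
\|\check m\|_1\lesssim A^{n/2}\|(1+|x|/A)^n\check m\|_2\lesssim A^{n/2}.\qedhere
\]
\end{proof}

\begin{definition}[Amalgam norms]
For $2\le p,r<\infty$, $\ell\ge1$ and $F:\R^n\to\CC^d$, set
\[
\|F\|_{p,r,\ell}:=\Big(\sum_Q|Q|\Big(\fint_Q|F|^r\Big)^{p/r}\Big)^{1/p},
\]
where $Q$ runs over the cubes $\ell(m+[0,1)^n)$, $m\in\Z^n$.
\end{definition}

This norm increases with $r$, and equals $\|F\|_p$ when $r=p$. For fixed $\ell$ it is a mixed Lebesgue norm, so the Riesz--Thorin theorem applies \cite{BP}. For $x\in Q$ we have $w_\ell*|F|^2(x)\sim\sum_m(1+|m|)^{-M}\fint_{Q+\ell m}|F|^2$. Young's inequality therefore gives
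\begin{equation}\label{amalgam}
\|F\|_{p,2,\ell}\sim\big\|(w_\ell*|F|^2)^{1/2}\big\|_p .
\end{equation}

Fix a real $\vartheta\in C_c^\infty((-1,1)^n)$ with $\sum_{\nu\in\Z^n}\vartheta(\xi-\nu)^2=1$. Given $\ell$, put
\[
F_\nu:=\vartheta(\ell D-\nu)F,\qquad \cG_\ell F:=\Big(\sum_\nu|F_\nu|^2\Big)^{1/2}.
\]
The next lemma is a version of the classical square function estimate for equal cubes; see \cite{Cor}.

\begin{lemma}\label{lem-sq}
For $2\le p<\infty$ and $1\le\ell\le\ell'$,
\[
\|\cG_\ell F\|_p\sim\|F\|_{p,2,\ell},\qquad \|\cG_\ell F\|_{p,2,\ell'}\lesssim\|F\|_{p,2,\ell'} .
\]
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. Up to normalization, the vectors $F_\nu(x)=\int e^{i\nu\cdot y}\check\vartheta(y)F(x-y)\,dy$ are the Fourier coefficients of the periodization of $\check\vartheta(\cdot)F(x-\cdot)$. Parseval's identity and Cauchy--Schwarz give
\begin{equation}\label{pointwise}
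(\cG_1F)^2\lesssim w_1*|F|^2 .
\end{equation}
Both upper bounds for $\cG_1F$ now follow from \eqref{amalgam} and $w_{\ell'}*w_1\lesssim w_{\ell'}$.

For the lower bound, let $G$ be supported in a unit cube $Q$, with $\|G\|_2=1$. Applying \eqref{pointwise} to $G$, we get for every $x\in Q$
\[
|\langle F,G\rangle|=\Big|\sum_\nu\langle F_\nu,G_\nu\rangle\Big|\le\int\cG_1F\,\cG_1G\lesssim w_1^{1/2}*\cG_1F(x).
\]
Thus $\|F\|_{L^2(Q)}\lesssim\inf_Qw_1^{1/2}*\cG_1F$. Since $w_1^{1/2}\in L^1$, summing over $Q$ completes the proof.
\end{proof}

\begin{lemma}\label{lem-par}
Let $\chi_0\in C_c^\infty(\R^n)$. For $\ell\ge1$ and $F:\R^n\to\CC^d$,
\[
\Big(\fint_{-\ell^2}^{\ell^2}\|U_t\chi_0(D)F\|_{p_c}^{p_c}\,dt\Big)^{1/p_c}\lesssim\ell^\e\|F\|_{p_c}.
\]
\end{lemma}

\begin{proof}
Let $p>p_c$. By \cite[Theorem 1.1]{LRS}, the estimate in Theorem \ref{thm-res} implies that $e^{it\Delta}$ maps $B^\sigma_{p,p}$ to $L^p(\R^n\times[-1,1])$, where $\sigma=n-\frac{2(n+1)}p>0$. After rescaling, this is the scalar case of the asserted inequality, with $p$ in place of $p_c$ and $\ell^\sigma$ in place of $\ell^\e$. Since $\sigma\to0$ as $p\to p_c$, interpolation with Plancherel's theorem proves the scalar case. The Marcinkiewicz--Zygmund theorem extends it to $\CC^d$.
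\end{proof}

We also use the $\ell^2$ decoupling theorem of Bourgain and Demeter.

\begin{theorem}[\cite{BD}]\label{thm-dec}
Let $r=2+\frac4n$, $\ell\ge1$ and $\supp\hat f\subset[-1,1]^n$. Partition $[-1,1]^n$ into cubes $\tau$ of side $2/\lceil\ell\rceil$, and put $f_\tau=\mathbf 1_\tau(D)f$. For a cube $B\subset\R^{n+1}$ of side $4\ell^2$ and center $z_B$,
\[
\|U_tf\|_{L^r(B)}^2\lesssim\ell^\e\sum_\tau\|U_tf_\tau\|_{L^r(W_B)}^2,\qquad W_B(z)=(1+|z-z_B|/\ell^2)^{-100(n+1)} .
\]
\end{theorem}

\section{The estimate at the critical exponent}\label{sec-crit}

In this section we prove the following.

\begin{theorem}\label{thm-crit}
Let $S$ be an elliptic propagator. For $2<p\le p_c$ and $R\ge1$,
\[
\Big(\fint_0^R\|S_tf\|_p^p\,dt\Big)^{1/p}\lesssim R^\e\|f\|_p .
\]
\end{theorem}

\noindent{\bf Self-improvement for the paraboloid.} Our first lemma says that, at most times in an interval of length $\ell^2$, a solution does not concentrate inside cubes of side $\ell$.

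\begin{lemma}\label{lem-flat}
Let $r=2+\frac4n$, $\ell\ge1$, and let $J$ be an interval of length $\ell^2$. If $F:\R^n\to\CC^d$ and $\supp\hat F\subset[-1,1]^n$, then
\begin{equation}\label{flat}
\fint_J\|U_tF\|_{2,r,\ell}^2\,dt\lesssim\ell^\e\|F\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Minkowski's inequality we may assume that $F=f$ is scalar. Put $u(x,t)=U_tf(x)$ and
\[
\cN_{a,a'}u(x,t):=\Big(\fint_{[-a,a]^n\times[-a',a']}|u(x+y,t+t')|^r\,dy\,dt'\Big)^{2/r}.
\]
Let $A(\ell)$ be the least constant such that
\[
\fint_J\int_{\R^n}\cN_{\ell,1}u\,dx\,dt\le A(\ell)\|f\|_2^2
\]
for all such $f$ and all $J$ of length $\ell^2$. By Jensen's inequality in $t'$, the left side of \eqref{flat} is $\lesssim A(\ell)\|f\|_2^2$.

The space-time spectrum of $u$ lies in a fixed ball, so $|u|^2$ is dominated by its convolution with $(1+|z|)^{-n-2}$. Conservation of the $L^2$ norm then shows that $A(\ell)$ is finite, and that $A(\ell)\lesssim1$ for $\ell\le2$. We claim that
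\begin{equation}\label{recursion}
A(\ell^2)\le C_\e\ell^\e A(\ell).
\end{equation}
Iterating this $O(\log\log\ell)$ times gives $A(\ell)\lesssim C_\e^{O(\log\log\ell)}\ell^{\e}\lesssim\ell^{2\e}$, as required.

To prove \eqref{recursion}, let $L=\ell^2$ and $|J|=L^2$. Jensen's inequality gives
\[
\fint_{-L}^L\cN_{L,1}u(x,t+t')\,dt'\lesssim\cN_{2L,2L}u(x,t).
\]
Since $|J|\ge L$, it follows that $\fint_J\cN_{L,1}u\,dt\lesssim\fint_J\cN_{2L,2L}u\,dt$. Write $u_\tau=U_tf_\tau$. By Theorem \ref{thm-dec} and $2/r\le1$,
\begin{equation}\label{dec}
\cN_{2L,2L}u(z)\lesssim\ell^\e\sum_\tau\sum_{m\in\Z^{n+1}}(1+|m|)^{-n-2}\,\cN_{L,L}u_\tau(z+Lm).
\end{equation}

Let $\xi_\tau$ be the center of $\tau$, and put $g(y)=e^{-i\ell y\cdot\xi_\tau}f_\tau(\ell y)$ and $v=U_tg$. Then $\supp\hat g\subset[-1,1]^n$ and $|u_\tau(x,t)|=|v((x+t\xi_\tau)/\ell,t/\ell^2)|$. Hence
\[
\cN_{L,L}u_\tau(x,t)\lesssim\cN_{2\ell,1}v\big((x+t\xi_\tau)/\ell,t/\ell^2\big).
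\]
Moreover, $\cN_{2\ell,1}v$ is at most a sum of $2^n$ spatial translates of $\cN_{\ell,1}v$. For every interval $J'$ of length $L^2$ we conclude that
\[
\fint_{J'}\int_{\R^n}\cN_{L,L}u_\tau\,dx\,dt\lesssim\ell^nA(\ell)\|g\|_2^2=A(\ell)\|f_\tau\|_2^2 .
\]
Integrating \eqref{dec} and using $\sum_\tau\|f_\tau\|_2^2=\|f\|_2^2$ proves \eqref{recursion}.
\end{proof}

The next proposition is a form of the reverse square function estimate for the paraboloid. We derive it from Lemmas \ref{lem-par} and \ref{lem-flat}.

\begin{proposition}\label{prop-self}
Let $2<p<p_c$, $\ell\ge1$, and let $J\ni0$ be an interval of length $\ell^2$. If $F:\R^n\to\CC^d$ and $\supp\hat F\subset B(0,\frac12)$, then
\[
\Big(\fint_J\|U_tF\|_p^p\,dt\Big)^{1/p}\lesssim\ell^\e\|F\|_{p,2,\ell}.
\]
\end{proposition}

\begin{proof}
Fix $\chi_0\in C_c^\infty((-1,1)^n)$ equal to $1$ on $B(0,\frac12)$. Call a triple $(p,r,\tilde r)$ \emph{admissible} if
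\[
\Big(\fint_{-\ell^2}^{\ell^2}\|U_t\chi_0(D)G\|_{p,\tilde r,\ell}^p\,dt\Big)^{1/p}\lesssim\ell^\e\|G\|_{p,r,\ell}
\]
for all $\ell\ge1$, all $d$ and all $G:\R^n\to\CC^d$. We know three admissible triples.
\begin{itemize}
\item $(p_c,p_c,p_c)$ is admissible by Lemma \ref{lem-par}.
\item $(p_c,2,2)$ is admissible. Apply Lemma \ref{lem-par} to the vector $(G_\nu)_\nu$, of which only finitely many components survive $\chi_0(D)$, and use Lemma \ref{lem-sq} on both sides.
\item $(2,2,2+\frac4n)$ is admissible by Lemma \ref{lem-flat}.
\end{itemize}
Interpolating the first two, $(p_c,m,m)$ is admissible for $2\le m\le p_c$. Define $\theta\in(0,1)$ by $\frac1p=\frac{1-\theta}{p_c}+\frac\theta2$, and interpolate with the third triple. As $m$ runs over $[2,p_c]$, the exponent $r$ given by $\frac1r=\frac{1-\theta}m+\frac\theta2$ runs over $[2,p]$. Thus
\begin{equation}\label{gain}
(p,r,\tilde r)\ \text{ is admissible if }\ 2\le r\le p\ \text{ and }\ \frac1{\tilde r}=\frac1r-\frac\theta{n+2}.
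\end{equation}

Put $a(r)=(\fint_J\|U_tF\|_{p,r,\ell}^p\,dt)^{1/p}$. For $t_0\in J$ we have $J-t_0\subset[-\ell^2,\ell^2]$. Applying \eqref{gain} to $G=U_{t_0}F$ therefore gives
\[
a(\tilde r)\lesssim\ell^\e\|U_{t_0}F\|_{p,r,\ell}.
\]
The choice $t_0=0$, $r=2$ shows that $a(2)\lesssim\ell^\e\|F\|_{p,2,\ell}$. Averaging in $t_0$ instead shows that $a(\tilde r)\lesssim\ell^\e a(r)$ for $2\le r\le p$. Starting from $r=2$, at most $\lceil1/\theta\rceil$ such steps lead to an exponent that is at least $p$. Since $a(r)$ increases with $r$, this bounds $a(p)$ as claimed.
\end{proof}

\noindent{\bf Transference to general phases.} For $K\ge1$, let ${\rm E}(K)$ be the class of real $\phi\in C^\infty(B(0,1))$ such that $\nabla\phi(0)=0$ and
\[
\big|\partial^\beta\big(\phi(\xi)-\tfrac12|\xi|^2\big)\big|\le K^{-2}\qquad\text{for }|\xi|<1,\quad 2\le|\beta|\le M .
\]

\begin{lemma}\label{lem-step}
Let $2<p<p_c$ and $\ell\ge K\ge K_0(n)$, and let $J\ni0$ be an interval of length $(K\ell)^2$. If $\phi\in{\rm E}(K)$ and $\supp\hat f\subset B(0,\frac18)$, then
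\[
\Big(\fint_J\|e^{it\phi(D)}f\|_{p,2,\ell}^p\,dt\Big)^{1/p}\le C_{n,p,\e}(K\ell)^\e\|f\|_{p,2,K\ell}.
\]
\end{lemma}

\begin{proof}
Consider the finitely many $\nu$ with $f_\nu=\vartheta(\ell D-\nu)f\ne0$. Put $\xi_\nu=\nu/\ell$ and $v_\nu=\nabla\phi(\xi_\nu)$, and define
\[
h^\nu(x):=e^{i(v_\nu-\xi_\nu)\cdot x}f_\nu(x),\qquad H:=(h^\nu)_\nu .
\]
Then $|H|=\cG_\ell f$, and $\supp\hat H\subset B(0,\frac12)$ if $K_0$ is large. We have
\[
\phi(\xi_\nu+\eta)=c_\nu+\tfrac12|v_\nu+\eta|^2+e_\nu(\eta),
\]
where $c_\nu$ is a constant and $e_\nu$ is the remainder in the first-order Taylor expansion of $\phi-\frac12|\xi|^2$ at $\xi_\nu$. By the definition of ${\rm E}(K)$,
\[
|\partial^\beta(te_\nu)(\eta)|\lesssim\ell^{|\beta|}\qquad\text{for }t\in J,\quad \ell\eta\in[-2,2]^n,\quad|\beta|\le M .
\]
Take $\tilde\vartheta\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. Integration by parts shows that the kernel of the multiplier $e^{ite_\nu(\eta)}\tilde\vartheta(\ell\eta)$ is $O(w_\ell)$. Consequently
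\[
|e^{it\phi(D)}f_\nu|\lesssim w_\ell*|U_th^\nu|\qquad\text{for }t\in J,
\]
and Minkowski's inequality gives $\cG_\ell(e^{it\phi(D)}f)\lesssim w_\ell*|U_tH|$. By Lemma \ref{lem-sq},
\[
\|e^{it\phi(D)}f\|_{p,2,\ell}\lesssim\|U_tH\|_p,\qquad \|H\|_{p,2,K\ell}\lesssim\|f\|_{p,2,K\ell}.
\]
It remains to apply Proposition \ref{prop-self} to $H$ at scale $K\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
We may assume $p<p_c$. The case $p=p_c$ then follows by interpolating an exponent close to $p_c$ with the $L^\infty$ bound of Lemma \ref{lem-infty}. Fix an integer $m\ge2$, and let $K$ be a large integer.

Suppose first that $\phi\in{\rm E}(K)$ and $\supp\hat f\subset B(0,\frac18)$. Put $u(t)=e^{it\phi(D)}f$ and
\[
a_j=\Big(\fint_0^{K^{2m}}\|u(t)\|_{p,2,K^j}^p\,dt\Big)^{1/p}.
\]
Lemma \ref{lem-step} gives $a_{m-1}\le C_\e K^{m\e}\|f\|_p$. For $1\le j\le m-2$, partition $[0,K^{2m}]$ into intervals $J$ of length $K^{2j+2}$. Apply the lemma to $u(t_0)$ on $J-t_0$, and average over $t_0\in J$ and over $J$. This gives $a_j\le C_\e K^{m\e}a_{j+1}$.

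Since $u(t)$ has bounded frequencies, $|u(t)|^2\lesssim w_1*|u(t)|^2\le K^nw_K*|u(t)|^2$. Using \eqref{amalgam} and choosing $\e=1/(2m^2)$, we obtain
\begin{equation}\label{model}
\Big(\fint_0^{K^{2m}}\|u(t)\|_p^p\,dt\Big)^{1/p}\lesssim K^{n/2}a_1\lesssim_mK^n\|f\|_p ,
\end{equation}
uniformly for $\phi\in{\rm E}(K)$.

Now let $S$ be any elliptic propagator, and put $h=K^{-3}$. Split $\chi$ into $O(K^{3n})$ smooth pieces with uniformly integrable kernels. Each piece is supported in a ball $B(\xi_0,ch)$ with $\xi_0\in\supp\chi$, where $c=c(\phi,\chi)$ is small. For such a piece, let $A=(\nabla^2\phi(\xi_0))^{-1/2}$ and
\[
\tilde\phi(\eta)=h^{-2}\big(\phi(\xi_0+hA\eta)-\phi(\xi_0)-h\nabla\phi(\xi_0)\cdot A\eta\big).
\]
The derivatives of $\tilde\phi-\frac12|\eta|^2$ of orders $2,\dots,M$ are $O(h)$ on $B(0,1)$. Hence $\tilde\phi\in{\rm E}(K)$ for large $K$.

The substitution $\xi=\xi_0+hA\eta$ maps $B(\xi_0,ch)$ into $B(0,\frac18)$. Up to translations and modulations, it conjugates $e^{it\phi(D)}$ to $e^{ih^2t\tilde\phi(D)}$ by a linear change of the variable $x$. Applying \eqref{model} to each piece and summing, we get
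\[
\Big(\fint_0^{K^{2m+6}}\|S_tf\|_p^p\,dt\Big)^{1/p}\lesssim_mK^{4n}\|f\|_p .
\]
For large $R$ take $K=\lceil R^{1/(2m+6)}\rceil$. The resulting loss is $R^{2n/(m+3)}$, and $m$ is arbitrary. For bounded $R$ the theorem is trivial.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-mixed}}\label{sec-proof}

We first remove the factor $R^\e$ for exponents above $p_c$, and then sum over frequencies. Throughout, $S$ is an elliptic propagator. We shall often use the identity $n(\frac12-\frac1{p_c})=\frac1{p_c}$.

\medskip
\noindent{\bf Sparse balls.} We begin with a local restriction estimate for the graph of $\phi$.

\begin{lemma}\label{lem-res}
Let $\Gamma\subset\Omega$ be compact, and put $E_\phi g(x,t)=\int_\Gamma e^{i(x\cdot\xi+t\phi(\xi))}g(\xi)\,d\xi$. For every ball $B\subset\R^{n+1}$ of radius $\rho\ge1$,
\[
\|E_\phi g\|_{L^{p_c}(B)}\lesssim\rho^\e\|g\|_{p_c}.
\]
\end{lemma}

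\begin{proof}
We may assume that $g$ is supported in $\Gamma$ and, after modulating $g$, that $B$ is centered at $0$. Choose $\chi,\chi_1\in C_c^\infty(\Omega)$ with $\chi=1$ on $\Gamma$ and $\chi_1=1$ on $\supp\chi$. Then $E_\phi g=(2\pi)^nS\check g$.

Let $\psi\in C_c^\infty(\R^n)$ equal $1$ on a large ball about $0$. By \eqref{kernel}, the function $(1-\psi(\cdot/\rho))\check g$ contributes $O(\rho^{-L}\|g\|_1)$ on $B$, for any $L$. The remaining part is
\[
S_t\big(\psi(\cdot/\rho)\check g\big)=S_{t+\rho^2}h,\qquad h:=e^{-i\rho^2\phi(D)}\chi_1(D)\big(\psi(\cdot/\rho)\check g\big).
\]
Clearly $\|h\|_2\lesssim\|g\|_2$. Also $h(x)=\int_\Gamma k(x,\xi)g(\xi)\,d\xi$, where
\begin{gather*}
|k(x,\xi)|=c\,\Big|\int e^{i\zeta\cdot(x-\rho^2\nabla\phi(\xi))/\rho}a(\zeta)\,d\zeta\Big|,\\
a(\zeta)=e^{-i\rho^2[\phi(\xi+\zeta/\rho)-\phi(\xi)-\nabla\phi(\xi)\cdot\zeta/\rho]}\chi_1(\xi+\zeta/\rho)\hat\psi(\zeta).
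\end{gather*}
The function $a$ is Schwartz, uniformly in $\xi$ and $\rho$. Hence $|k(x,\xi)|\lesssim(1+|x/\rho-\rho\nabla\phi(\xi)|)^{-M}$. As $\nabla\phi$ is a local diffeomorphism near the compact set $\Gamma$, it follows that $\|h\|_\infty\lesssim\rho^{-n}\|g\|_\infty$.

Interpolation gives $\|h\|_{p_c}\lesssim\rho^{-2/p_c}\|g\|_{p_c}$. Now apply Theorem \ref{thm-crit} to $h$ with $R=2\rho^2$.
\end{proof}

\begin{lemma}\label{lem-sparse}
Let $R,\rho\ge1$ and $N\ge2$. Let $z_j=(x_j,t_j)$ be at most $N$ points of $\R^n\times[0,R]$ with $|z_i-z_j|\ge(N\rho)^4$ for $i\ne j$. Put $B_j=B(z_j,\rho)\cap(\R^n\times[0,R])$. Then
\[
\sum_j\|Sf\|_{L^{p_c}(B_j)}^{p_c}\lesssim\rho^\e R\,\|f\|_{p_c}^{p_c}.
\]
\end{lemma}

\begin{proof}
The sets $B_j$ are disjoint, so Theorem \ref{thm-crit} covers the case $\rho^2\ge R$. Assume that $\rho^2<R$ and that $f$ is Schwartz.

Choose Schwartz functions $\psi$ on $\R^n$ and $\psi_0$ on $\R$, of modulus at least $1$ on the unit ball, whose Fourier transforms are supported in a small neighborhood of $0$. Put
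\[
\psi^j(x)=\psi\Big(\frac{x-x_j}\rho\Big),\qquad v_j(x,t)=\psi_0\Big(\frac{t-t_j}\rho\Big)\psi^j(x)S_tf(x),\qquad T_{j,t}f=\mathcal F(\psi^jS_{t_j+t}f).
\]
The space-time Fourier transform $\hat v_j(\xi,\omega)$ is supported where $\xi\in\Gamma$ and $|\omega-\phi(\xi)|\le C/\rho$, for a fixed compact set $\Gamma\subset\Omega$. By Fourier inversion,
\[
v_j=(2\pi)^{-n-1}\int_{|\sigma|\le C/\rho}e^{it\sigma}E_\phi g_{j,\sigma}\,d\sigma,\qquad g_{j,\sigma}(\xi)=\hat v_j(\xi,\phi(\xi)+\sigma).
\]
Moreover $|g_{j,\sigma}|\le\int|\psi_0(t/\rho)|\,|T_{j,t}f|\,dt$. Lemma \ref{lem-res} therefore gives
\begin{equation}\label{local}
\|Sf\|_{L^{p_c}(B_j)}\lesssim\rho^{\e-1}\int|\psi_0(t/\rho)|\,\|T_{j,t}f\|_{p_c}\,dt .
\end{equation}

We estimate $T_{j,t}$ on $L^\infty$ and on $L^2$. Since $|T_{j,t}f(\xi)|=\rho^n|\hat\psi(\rho(\xi-D))S_{t_j+t}f(x_j)|$, Lemma \ref{lem-infty} yields
\[
\sup_j\|T_{j,t}f\|_\infty\lesssim(R+|t|)^{n/2}\|f\|_\infty .
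\]
Next, $S_{t_i+t}S_{t_j+t}^*$ is an elliptic propagator evaluated at time $t_i-t_j$. By \eqref{kernel}, for $i\ne j$ its kernel at $(x,y)$ is
\[
\lesssim|z_i-z_j|^{-n/2}(1+|x-x_i|)^{n/2}(1+|y-x_j|)^{n/2}.
\]
Multiplying by $|\psi^i(x)\psi^j(y)|$ and taking the Hilbert--Schmidt norm, we get
\[
\|T_{i,t}T_{j,t}^*\|_{2\to2}\lesssim\rho^{2n}|z_i-z_j|^{-n/2}\le N^{-1}.
\]
For $i=j$ the norm is $O(1)$. Schur's test now shows that $\sum_j\|T_{j,t}f\|_2^2\lesssim\|f\|_2^2$. By interpolation,
\[
\Big(\sum_j\|T_{j,t}f\|_{p_c}^{p_c}\Big)^{1/p_c}\lesssim(R+|t|)^{1/p_c}\|f\|_{p_c}.
\]
Together with \eqref{local} and Minkowski's inequality, this proves the lemma.
\end{proof}

For $z\in\Z^{n+1}$ let $I_z=z+[0,1]^{n+1}$. For a continuous function $u$ on $\R^{n+1}$ and a set $X\subset\R^{n+1}$, put
\[
[u]_{r,X}:=\Big(\sum_{z\in X\cap\Z^{n+1}}\sup_{I_z}|u|^r\Big)^{1/r}.
\]

\begin{proposition}\label{prop-end}
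Let $2\le q<\infty$ and $r(q)<r<\infty$, and let $R$ be a positive integer. If $Q$ runs over the cubes $R(m+[0,1)^n)$, $m\in\Z^n$, then
\[
\Big(\sum_Q[Sf]_{r,Q\times[0,R)}^q\Big)^{1/q}\lesssim R^{n(\frac12-\frac1q)}\|f\|_q .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=\Z^n\times\{0,\dots,R-1\}$ and $c_z=\|Sf\|_{L^{p_c}(I_z)}$. We claim that every set $E\subset\Lambda$ of $N\ge2$ points satisfies
\begin{equation}\label{finite}
\sum_{z\in E}c_z^{p_c}\lesssim N^\e R\,\|f\|_{p_c}^{p_c}.
\end{equation}
We use the covering argument of \cite{Tao}. Fix an integer $m\geq1$, and set $\rho_0=n+1$ and $\rho_{k+1}=2(3N\rho_k)^4$. Then $\rho_m\le N^{C_m}$. For $z\in E$, let $k\le m-1$ be the least index such that
\[
\#(E\cap B(z,\rho_{k+1}))\le N^{(k+1)/m}.
\]
By minimality, $\#(E\cap B(z,\rho_k))\ge N^{k/m}$; this is trivial if $k=0$.

Let $E_k$ be the set of points with index $k$. Let $Y_k\subset E_k$ be maximal subject to all mutual distances exceeding $2\rho_k$. The balls $B(y,3\rho_k)$, $y\in Y_k$, cover the cubes $I_z$, $z\in E_k$. The balls $B(y,\rho_k)$ are disjoint, so at most $N^{1/m}$ points of $Y_k$ lie within $\rho_{k+1}/2$ of any given one.

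Greedy coloring therefore splits $Y_k$ into at most $N^{1/m}$ classes, each of which is $(3N\rho_k)^4$-separated. By Lemma \ref{lem-sparse}, the left side of \eqref{finite} is $\lesssim_\delta mN^{1/m+C_m\delta}R\|f\|_{p_c}^{p_c}$ for every $\delta>0$. Taking $m$ large and then $\delta$ small proves \eqref{finite}.

By \eqref{finite}, the $N$-th largest of the numbers $c_z$ is $\lesssim N^{-(1-\e)/p_c}R^{1/p_c}\|f\|_{p_c}$. Thus $\|c\|_{\ell^r(\Lambda)}\lesssim R^{1/p_c}\|f\|_{p_c}$ for every $r>p_c$. Each space-time derivative of $S$ is again an elliptic propagator, so Sobolev's inequality on the cubes $I_z$ gives
\[
[Sf]_{r,\Lambda}\lesssim R^{1/p_c}\|f\|_{p_c},\qquad r>p_c .
\]
In the same way, the Stein--Tomas inequality $\|Sf\|_{L^{2+4/n}(\R^{n+1})}\lesssim\|f\|_2$ (see \cite{Ste}) gives $[Sf]_{2+4/n,\Lambda}\lesssim\|f\|_2$. Linearizing the suprema and interpolating, we obtain
\begin{equation}\label{global}
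[Sf]_{r,\Lambda}\lesssim R^{n(\frac12-\frac1{q_0})}\|f\|_{q_0},\qquad 2\le q_0\le p_c,\quad r>r(q_0).
\end{equation}

Finally, take $q_0=\min\{q,p_c\}$, so that $r(q_0)=r(q)$. Let $Q^*$ be a large fixed concentric dilate of $Q$. By \eqref{global} and H\"older's inequality,
\[
[S(f\mathbf 1_{Q^*})]_{r,Q\times[0,R)}\lesssim R^{n(\frac12-\frac1q)}\|f\|_{L^q(Q^*)}.
\]
By \eqref{kernel}, on $\overline Q\times[0,R]$ we have $|S(f\mathbf 1_{\R^n\setminus Q^*})|\lesssim R^{-n-1}\inf_Qw_R*|f|$. This part therefore contributes $O(\|w_R*|f|\|_{L^q(Q)})$. Summing the $q$-th powers over $Q$ finishes the proof.
\end{proof}

\noindent{\bf Summation over frequencies.} Proposition \ref{prop-end} allows $r$ to be smaller than $p$. This is what makes the following standard real interpolation lemma applicable.

\begin{lemma}\label{lem-sum}
Let $1\le r<p<\infty$. Suppose that the functions $H_k\ge0$ satisfy
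\[
\|H_k\|_r\le2^{kn(\frac1p-\frac1r)}a_k,\qquad\|H_k\|_\infty\le2^{kn/p}a_k .
\]
Then $\|\sum_kH_k\|_p\lesssim(\sum_ka_k^p)^{1/p}$.
\end{lemma}

\begin{proof}
Let $H^*$ be the decreasing rearrangement of $\sum_kH_k$. There is $c>0$ such that, for all $j\in\Z$,
\[
H^*(2^{-jn})\le\sum_{k\le j}\|H_k\|_\infty+2^{jn/r}\sum_{k>j}\|H_k\|_r\le2^{jn/p}\sum_k2^{-c|j-k|}a_k .
\]
Now use $\|H^*\|_p^p\sim\sum_j2^{-jn}H^*(2^{-jn})^p$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of \eqref{mixed}]
Put $H_k(x)=\|\prop P_kf(x)\|_{L^b_t([0,2])}$. For $k=0$, decompose $e^{it|\xi|^\alpha}-1$ dyadically about $\xi=0$. This gives
\[
\sup_{0\le t\le2}|\prop P_0f|\lesssim\sum_{j\ge0}2^{-j\alpha}w_{2^j}*|P_0f| .
\]
Hence $\|H_0\|_p\lesssim\|P_0f\|_q$, by Young's inequality.

Let $k\ge1$ and $\lambda=2^k$. Choose $r$ with $r(q)<r<\min\{p,b\}$. Let $S_t=\prop\chi(D)$, where $\chi\in C_c^\infty(\R^n\setminus\{0\})$ equals $1$ for $\frac12\le|\xi|\le2$. Then
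\begin{equation}\label{scaling}
\prop P_kf(x)=Sg(\lambda x,\lambda^\alpha t),\qquad g=P_kf(\cdot/\lambda).
\end{equation}
Let $R$ be the power of $2$ with $2\lambda^\alpha\le R<4\lambda^\alpha$. For a unit cube $\mathfrak q=m+[0,1)^n$, $m\in\Z^n$, set
\[
a_{k,\mathfrak q}:=\lambda^{-\frac\alpha b-\frac np}[Sg]_{r,\lambda\mathfrak q\times[0,R)},\qquad\text{where }\lambda\mathfrak q=\{\lambda x:x\in\mathfrak q\}.
\]
If $\lambda x\in y+[0,1)^n$ with $y\in\Z^n$, then $H_k(x)\le\lambda^{-\alpha/b}[Sg]_{r,\{y\}\times[0,R)}$, because $r\le b$. Therefore
\[
\|H_k\|_{L^r(\mathfrak q)}\le\lambda^{n(\frac1p-\frac1r)}a_{k,\mathfrak q},\qquad\|H_k\|_{L^\infty(\mathfrak q)}\le\lambda^{n/p}a_{k,\mathfrak q}.
\]
Applying Lemma \ref{lem-sum} on each $\mathfrak q$, we get
\[
\Big\|\sum_{k\ge1}H_k\Big\|_p^p\lesssim\sum_{k\ge1}\sum_{\mathfrak q}a_{k,\mathfrak q}^p .
\]

Since $\alpha>1$, we have $R\ge\lambda$. Each cube $Q$ in Proposition \ref{prop-end} is thus a union of cubes $\lambda\mathfrak q$. Using $r\le p$ and $q\le p$, we find
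\[
\Big(\sum_{\mathfrak q}a_{k,\mathfrak q}^p\Big)^{1/p}\le\lambda^{-\frac\alpha b-\frac np}\Big(\sum_Q[Sg]_{r,Q\times[0,R)}^q\Big)^{1/q}
\lesssim\lambda^{-\frac\alpha b-\frac np+\alpha n(\frac12-\frac1q)+\frac nq}\|P_kf\|_q .
\]
The last exponent is $s$, and \eqref{mixed} follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-main}]
For $1<p\le2$, use \eqref{fixed}. For $p>p_c$, use \eqref{mixed} with $q=b=p$. For $2<p\le p_c$, Theorem \ref{thm-crit} and \eqref{scaling} give
\[
\|\prop P_kf\|_{L^p(\R^n\times[0,2])}\lesssim2^{k\e}\|P_kf\|_p\lesssim2^{k(\e-s)}\|f\|_{L^p_s},\qquad k\ge1 .
\]
This is summable if $\e<s$. The term $k=0$ is handled as in the previous proof.
\end{proof}

\section{Appendix}

\noindent{\bf Necessary conditions.} We complete the proofs of Theorems \ref{thm-main} and \ref{thm-mixed}. The examples are of a familiar kind; compare \cite{Rog,RS,LRS}. Let $\cK_t$ be the kernel of $\prop\chi(D)$, with $\chi\ge0$ as in \eqref{scaling}, and let $\lambda\to\infty$.

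\smallskip
(i) \emph{Focusing.} Take $\hat f(\xi)=e^{-i|\xi|^\alpha}\chi(\xi/\lambda)$. By Plancherel's theorem and \eqref{kernel},
\[
\|f\|_q\lesssim\lambda^{n-\frac nq-\alpha n(\frac12-\frac1q)},\qquad q\ge2 .
\]
On the other hand, $|\prop f(x)|\gtrsim\lambda^n$ for $|x|\le c/\lambda$ and $0\le t-1\le c\lambda^{-\alpha}$. Hence $s$ cannot be lowered in \eqref{mixed}, and \eqref{LS} forces $s\ge s_{\alpha,p}-\frac\alpha p$ when $p\ge2$.

\smallskip
(ii) \emph{Spreading.} Let $p\le2$. From $\|\cK_t\|_2^2\le\|\cK_t\|_p^p\|\cK_t\|_\infty^{2-p}$ and \eqref{kernel} we get $\|\cK_t\|_p\gtrsim|t|^{n(\frac1p-\frac12)}$. Testing \eqref{LS} on $\hat f(\xi)=\chi(\xi/\lambda)$ gives $s\ge s_{\alpha,p}$.

\smallskip
(iii) \emph{Besicovitch sets.} We follow Fefferman's idea \cite{Fef}. Suppose that \eqref{LS} holds for some $p>2$ and $s\le0$. Then it holds for $s=0$. By dilation, it also holds with $Rt$ in place of $t$ in the propagator, uniformly in $R>0$.

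Given finitely many $v_j\ne0$, choose $\xi_j$ with $\alpha|\xi_j|^{\alpha-2}\xi_j=v_j$. Apply the vector-valued extension of the estimate to the functions $e^{ix\cdot\xi_j}g_j(x/R)$, where the $g_j$ are Schwartz. Rescale in $x$, and let $R\to\infty$. Since $R(|\xi_j+\eta/R|^\alpha-|\xi_j|^\alpha)\to v_j\cdot\eta$, Fatou's lemma gives
\begin{equation}\label{transport}
\int_1^2\int_{\R^n}\Big(\sum_j|g_j(x+tv_j)|^2\Big)^{p/2}dx\,dt\lesssim\int_{\R^n}\Big(\sum_j|g_j|^2\Big)^{p/2}dx .
\end{equation}
By density this holds for all $g_j\in L^p$.

For any $\delta>0$, the Perron tree construction \cite[Chapter X]{Ste} provides $N$ and numbers $b_0,\dots,b_{N-1}$ such that the union of the triangles
\[
\Big\{(y,\sigma):0\le\sigma\le1,\ y-b_j\in\sigma\big[\tfrac jN,\tfrac{j+1}N\big]\Big\}
\]
has area less than $\delta$. After a common translation, all $b_j$ are nonzero. Let $g_j$ be the indicator function of $[\frac jN,\frac{j+1}N]\times[0,1]^{n-1}$, and let $v_j=-b_je_1$.

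The right side of \eqref{transport} equals $1$. The sum on the left has integral $1$ over $\R^n\times[1,2]$. The substitution $(y,\sigma)=(x_1/t,1/t)$ shows that its support has measure $O(\delta)$. By H\"older's inequality, the left side of \eqref{transport} is $\gtrsim\delta^{1-p/2}$, a contradiction for small $\delta$. Thus $s>0$ is necessary whenever $p>2$. \qed

\medskip
\noindent{\bf Remark on the case $0<\alpha<1$.} For $n\ge2$ and $0<\alpha<1$ the Hessian of $|\xi|^\alpha$ is indefinite, and our argument does not apply. The analogue of Lemma \ref{lem-flat} already fails for the phase $\xi_1\xi_2$: the solution with datum $g(x_1)g(x_2/\ell^2)$ remains concentrated in $|x_1|\lesssim1$ up to time $\ell^2$. We make no claim about this case.

\end{document}
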